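\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\p}{\partial}
\newcommand{\nr}{^{\natural_r}}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[The Hodge star as an integral]{The Geometric Hodge Star as an Integral, with a Short Proof of the Star Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harrison's Star theorem assigns to each $k$-chainlet $A$ in $n$-space an $(n-k)$-chainlet $\star A$ with
$$\int_{\star A}\omega=(-1)^{k(n-k)}\int_A\star\omega .$$
Her proof rests on the isomorphism of cochains with differential forms. We give a short proof from the definition of the natural norms, by letting forms take values in a Banach space. There is a chainlet-valued form $\theta$ with $\int_A\theta=A$ for every $A$, and the theorem follows formally from the definition
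$$\star A:=(-1)^{k(n-k)}\int_A\star\theta .$$
We also correct one clause of the original statement. For $0<k<n$ the operator $\star$ does not preserve the natural norm. It has norm exactly $k+1$, and it preserves an equivalent norm.
\end{abstract}

\maketitle

\section{Introduction}

Chainlets are domains of integration obtained as limits of polyhedral chains. They may have infinite mass and no tangent planes. The $k$-chainlets of class $N^r$ in $\R^n$ form a Banach space $\N_k^r$ with the {\em natural norm} $|\cdot|\nr$. For $r\ge1$ this space contains the {\em $k$-elements} $\alpha_p$, each a $k$-vector $\alpha$ concentrated at a point $p$. The purpose of this paper is to give a short, self-contained proof of the main result of \cite{hodge}.

Throughout, $0\le k\le n$ and
$$s:=(-1)^{k(n-k)},\qquad c_k:=k+1\ \text{ for }k<n,\qquad c_n:=1 .$$

\begin{theorem}[Star theorem]\label{star}
Let $r\ge1$. There is a unique bounded linear operator $\star:\N_k^r\to\N_{n-k}^r$ with $\star(\alpha_p)=(\star\alpha)_p$ for all $k$-elements. For every $A\in\N_k^r$ it satisfies
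$$\star\star A=sA,\qquad |{\star A}|\nr\le c_k|A|\nr,\qquad \spt(\star A)=\spt(A),$$
and
\begin{equation}\label{main}
\int_{\star A}\omega=s\int_A\star\omega
\end{equation}
for every $(n-k)$-form $\omega$ of class $B^r$ defined in a neighborhood of $\spt(A)$.
\end{theorem}

If $\spt(A)$ is unbounded and $\omega$ does not extend to $\R^n$, the integrals are improper, and each exists when the other does. The divergence and curl theorems for chainlets follow in \S5.

The longer form of Harrison's statement \cite[Theorem 4.4]{hodge} also says that $\star$ preserves the natural norm. For $0<k<n$ no operator satisfying \eqref{main} does so. The correct statement is as follows.

\begin{theorem}[Norm of the star operator]\label{norm}
Let $r\ge1$. If $k=0$ or $k=n$, then $\star$ preserves the natural norm. If $0<k<n$, its operator norm is exactly $k+1$. For every $k$ it preserves a norm $\|\cdot\|_{B^r}$ with
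$$|A|\nr\le\|A\|_{B^r}\le c_k|A|\nr .$$
\end{theorem}

The operator goes back to \cite{flux}. In \cite{hodge} it is defined on finite sums of elements and extended by continuity. The hard step is to bound it on these sums. This is done with a dual formula for the natural norm, which depends on the isomorphism theorem of the separate paper \cite{iso}.

Later accounts \cite{pugh,operator} change the definition of the space. They put a norm with no boundary term directly on sums of elements, and the star operator is then immediate. To recover Theorem \ref{star} from them, one must still represent cells in the new space, show that they span a dense subspace, and compare the two norms.

Here we define $\star A$ by an integral. Its boundedness is then a case of the inequality that is needed anyway to define $\int_A\omega$ (Proposition \ref{ineq}). The only other ingredient is the integrand (Proposition \ref{taut}). We use no description of the dual space, no second space of chains, and no theory of flat forms. The representation of cochains by forms and the comparison with the later norm come out as consequences.

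Several ideas are borrowed. The integral inequality for real forms, the shrinking cubes that define elements, and the approximation of cubes by sums of elements are in \cite{hodge}. Chains at a point, and the use of a small boundary to prove multilinearity, are due to Whitney \cite[V, VII]{whitney}. For $k=0$ and $r=1$ our integrand is essentially the embedding $p\mapsto\delta_p$ of Arens and Eells \cite{AE}. What we add is to treat the elements together as one differential form, and to integrate that form over chainlets.

\section{Polyhedral chains and their norms}

We recall the definitions of \cite{hodge}, with real coefficients. A {\em $k$-cell} is an oriented bounded convex polyhedron of dimension $k$ in $\R^n$. A {\em polyhedral $k$-chain} is a finite sum $P=\sum a_i\sigma_i$ of $k$-cells. Two sums are identified if they agree after subdivision or, equivalently, if every smooth form has the same integral over both. The {\em mass} $M(\sigma)$ of a cell is its $k$-volume, and $M(P)=\sum|a_i|M(\sigma_i)$ when the cells do not overlap.

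\subsection*{Natural norms}
Let $T_w$ be translation by $w$, and put $\Delta_w:=T_w-I$. For a list of vectors $W=(w_1,\dots,w_j)$ put
$$\Delta_W:=\Delta_{w_1}\cdots\Delta_{w_j},\qquad |W|:=|w_1|\cdots|w_j| .$$
The empty list gives $\Delta_W=I$ and $|W|=1$. Set $|P|^{\natural_0}:=M(P)$ and, for $r\ge1$,
$$|P|\nr:=\inf\Big\{\sum|a_i|\,|W_i|\,M(\sigma_i)+|C|^{\natural_{r-1}}\Big\}.$$
The infimum is over all finite decompositions $P=\sum a_i\Delta_{W_i}\sigma_i+\p C$ in which the lists $W_i$ have length at most $r$ and $C$ is a polyhedral $(k+1)$-chain.

The completion is $\N_k^r$. Translations act on it isometrically. For $r\ge1$ and $W$ of length at most $r$, the definition gives
\begin{equation}\label{basic}
|\Delta_WP|\nr\le|W|\,M(P),\qquad |\p C|\nr\le|C|^{\natural_{r-1}}\le M(C).
\end{equation}
We fix $r\ge1$ until \S5.

\section{Differential forms with values in a Banach space}

Let $E$ be a real Banach space. An {\em $E$-valued $k$-form} is a function $\omega(p;\alpha)\in E$ of $p\in\R^n$ and $\alpha\in\Lambda^k(\R^n)$ that is linear in $\alpha$. Put $\Delta_w\omega(p;\alpha):=\omega(p+w;\alpha)-\omega(p;\alpha)$. The form is {\em of class $B^r$} if there is a constant $c$ with
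$$\|\Delta_W\omega(p;\alpha)\|\le c\,|W|\,|\alpha|$$
for all $p$, all simple $\alpha$, and all lists $W$ of length at most $r$. The least such $c$ is denoted $\|\omega\|_{B^r}$. Such a form is Lipschitz, so it has a Riemann integral over each polyhedral chain.

For $E=\R$ these are the forms whose derivatives of order less than $r$ are bounded and Lipschitz. The norm on forms in \cite{hodge} has further terms, which measure $d\omega$. By \eqref{bdry} below they are at most $(k+1)\|\omega\|_{B^r}$, so the class of forms is the same.

\begin{proposition}[Integral inequality]\label{ineq}
If $P$ is a polyhedral $k$-chain and $\omega$ is an $E$-valued $k$-form of class $B^r$, then
$$\Big\|\int_P\omega\Big\|\le c_k\,\|\omega\|_{B^r}\,|P|\nr .$$
If $\omega$ is real, smooth and closed, the factor $c_k$ may be omitted.
\end{proposition}

\begin{proof}
By composing with functionals of norm one and rescaling, we may assume $E=\R$ and $\|\omega\|_{B^r}\le1$. If $W$ has length at most $r$, then
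\begin{equation}\label{diff}
\Big|\int_{\Delta_W\sigma}\omega\Big|=\Big|\int_\sigma\Delta_W\omega\Big|\le|W|\,M(\sigma).
\end{equation}
This suffices if $k=n$ or $\omega$ is closed, since boundaries then contribute nothing.

Let $\tau$ be a $(k+1)$-cell and let $W$ have length at most $r-1$. On each unit simple $k$-vector, $\eta:=\Delta_W\omega$ has Lipschitz constant at most $|W|$. If $\eta$ is smooth and $u_0,\dots,u_k$ are orthonormal, then
$$|d\eta(u_0,\dots,u_k)|=\Big|\sum_{i=0}^k(-1)^i(\p_{u_i}\eta)(u_0,\dots,\widehat{u_i},\dots,u_k)\Big|\le(k+1)|W| .$$
The classical Stokes theorem gives
\begin{equation}\label{bdry}
\Big|\int_{\p\Delta_W\tau}\omega\Big|=\Big|\int_{\p\tau}\eta\Big|\le(k+1)\,|W|\,M(\tau).
\end{equation}
Smoothness is not needed here, because the mollifications of $\eta$ obey the same Lipschitz bound and converge uniformly. Sum \eqref{bdry} over a decomposition of a $(k+1)$-chain $C$. Since $\p\p=0$, we obtain $|\int_{\p C}\omega|\le(k+1)|C|^{\natural_{r-1}}$. Together with \eqref{diff}, this proves the inequality.
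\end{proof}

In particular $|P|\nr=0$ only for $P=0$. The integral extends by continuity to all $A\in\N_k^r$, with the same bounds. A bounded linear map $L:E\to F$ commutes with Riemann sums and limits, so
\begin{equation}\label{commute}
L\int_A\omega=\int_AL\omega .
\end{equation}

\subsection*{The star of a form}
The classical Hodge star is a linear map $\Lambda^k(\R^n)\to\Lambda^{n-k}(\R^n)$. It takes unit simple vectors to unit simple vectors, and $\star\star\alpha=s\alpha$. It acts on an $E$-valued $(n-k)$-form by the usual rule $(\star\omega)(p;\star\beta)=\omega(p;\beta)$, that is,
\begin{equation}\label{formstar}
(\star\omega)(p;\alpha)=s\,\omega(p;\star\alpha).
\end{equation}
Hence $\|{\star\omega}\|_{B^r}=\|\omega\|_{B^r}$, $\star\star\omega=s\omega$, and $L(\star\omega)=\star(L\omega)$.

\section{The star operator on chainlets}

\subsection*{Elements and the tautological form}
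We construct the $k$-elements $\alpha_p$ as the values of a single form $\theta_k(p;\alpha)=\alpha_p$.

\begin{proposition}[Tautological form]\label{taut}
There is an $\N_k^r$-valued $k$-form $\theta_k(p;\alpha)=\alpha_p$ such that
\begin{itemize}
\item[(i)] $\|\theta_k\|_{B^r}\le1$;
\item[(ii)] $\int_{\alpha_p}\omega=\omega(p;\alpha)$ for every $E$-valued $k$-form $\omega$ of class $B^r$;
\item[(iii)] $\int_A\theta_k=A$ for every $A\in\N_k^r$.
\end{itemize}
\end{proposition}

\begin{proof}
For a polyhedral $j$-chain $P$, let $SP$ be $2^j$ times its image under $x\mapsto x/2$. Then $S$ preserves mass, $S\Delta_w=\Delta_{w/2}S$, and $S\p=\frac12\p S$. Write $P\equiv P'$ if $P-P'$ has the form $\sum a_i\Delta_{w_i}\sigma_i+\p C$. By \eqref{basic},
\begin{equation}\label{shrink}
P\equiv P'\quad\Longrightarrow\quad|S^mP-S^mP'|\nr=O(2^{-m}).
\end{equation}

For $v=(v_1,\dots,v_k)$, let $[v]$ be the oriented parallelepiped with a vertex at $0$ and edges $v_i$. It is zero if the $v_i$ are dependent, and it is the point $0$ if $k=0$. For $k\ge1$ put $v'=(v_2,\dots,v_k)$. Let $C$ be the prism swept out by translating $[v']$ over the triangle with vertices $0,u,u+w$. Three of its faces lie over the sides of the triangle, and the others come in opposite pairs:
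$$\p C=[u,v']+T_u[w,v']-[u+w,v']+\sum_{i=2}^k\pm\Delta_{v_i}F_i .$$
This is a linear image of the same identity for a standard prism, so it remains true when some cells degenerate and count as zero. Therefore
$$[u+w,v']\equiv[u,v']+[w,v'].$$
By antisymmetry, $[v]$ is additive in each $v_i$ up to $\equiv$. In particular $[v]\equiv2^k[v/2]=S[v]$.

By \eqref{shrink}, the chains $Q_m:=S^m[v]$ converge in $\N_k^r$, and their limit is additive in each $v_i$. The limit has norm at most $M(Q_m)=|v_1\wedge\dots\wedge v_k|$. It is therefore continuous in each $v_i$, hence multilinear, and it is alternating. So there is a linear map $\alpha\mapsto\alpha_0$ from $\Lambda^k(\R^n)$ to $\N_k^r$ with
$$(v_1\wedge\dots\wedge v_k)_0=\lim_{m\to\infty}Q_m .$$
Define $\alpha_p:=T_p\alpha_0$. To check the three properties, let $\alpha=v_1\wedge\dots\wedge v_k$.

(i) We have $\Delta_W\theta_k(p;\alpha)=\lim\Delta_WT_pQ_m$. By \eqref{basic} its norm is at most $|W|\,|\alpha|$.

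(ii) The integral of $\omega$ over $T_pQ_m$ is an average of $\omega(\,\cdot\,;\alpha)$ over a set that shrinks to $p$, so it tends to $\omega(p;\alpha)$. Linearity gives the result for every $k$-vector.

(iii) Both sides are linear and continuous in $A$, by (i) and Proposition \ref{ineq}. Every cell is a limit in mass of finite sums of cubes in its own plane, so we may assume $A=T_p[v]$. Cut $A$ into $2^{mk}$ translates $T_x[v/2^m]$. Then
$$\Big|A-2^{-mk}\sum_x\alpha_x\Big|\nr=\Big|2^{-mk}\sum_xT_x(Q_m-\alpha_0)\Big|\nr\le|Q_m-\alpha_0|\nr\to0,$$
and $2^{-mk}\sum_x\alpha_x$ is a Riemann sum for $\int_A\theta_k$.
\end{proof}

When the $v_i$ are orthonormal, $T_pQ_m$ differs from the weighted cube centered at $p$ used in \cite{hodge} by a translation of length $O(2^{-m})$. By \eqref{basic} the limits agree, so our elements are those of \cite{hodge}.

\subsection*{Proof of the Star theorem}
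Equation \eqref{main} for the one form $\omega=\theta_{n-k}$ tells us what $\star A$ must be. We take it as the definition:
\begin{equation}\label{def}
\star A:=s\int_A\star\theta_{n-k}\ \in\ \N_{n-k}^r .
\end{equation}
This is linear in $A$, and $|{\star A}|\nr\le c_k|A|\nr$ by Proposition \ref{ineq} and (i).

Let $\omega$ be an $E$-valued $(n-k)$-form of class $B^r$ on $\R^n$, and let $L:\N_{n-k}^r\to E$ be the bounded map $B\mapsto\int_B\omega$. Property (ii) says that $L\theta_{n-k}=\omega$. Applying $L$ to \eqref{def} and using \eqref{commute} gives
$$\int_{\star A}\omega=s\int_A\star(L\theta_{n-k})=s\int_A\star\omega .$$
This is \eqref{main}. Its case $\omega=\star\theta_k$, together with (iii), gives
$$\star\star A=s\int_{\star A}\star\theta_k=\int_A\star\star\theta_k=sA .$$

By (ii) and \eqref{formstar}, $\star(\alpha_p)=s(\star\theta_{n-k})(p;\alpha)=(\star\alpha)_p$. These values determine the operator, because every bounded linear map $X$ on $\N_k^r$ satisfies
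\begin{equation}\label{rep}
X(A)=\int_AX\theta_k
\end{equation}
by (iii) and \eqref{commute}. This proves Theorem \ref{star} for forms defined on $\R^n$. It remains to treat supports and locally defined forms.

\subsection*{Supports}
By definition, $p\in\spt(A)$ if for each ball about $p$ some bounded linear functional $X$ vanishes on the cells outside the ball and has $X(A)\ne0$. The form $X\theta_k$ in \eqref{rep} then vanishes outside the closed ball, since $\alpha_q$ is a limit of polyhedral chains near $q$. Conversely, integration of a form supported in the ball is a functional that vanishes on the cells outside it.

Thus $p\in\spt(A)$ if and only if every neighborhood of $p$ contains the support of a real form of class $B^r$ with nonzero integral over $A$. In particular $\spt(A)$ is closed. The star on forms is a bijection that preserves supports, so \eqref{main} gives $\spt(\star A)=\spt(A)$. A finite partition of unity also shows that a compactly supported form of class $B^r$ which vanishes near $\spt(A)$ has integral zero over $A$.

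Now let $\omega$ be a real form of class $B^r$ given only on an open set $U\supset\spt(A)$. For $\chi\in C_c^\infty(U)$, the form $\chi\omega$ is of class $B^r$ on $\R^n$, and its integral over $A$ depends only on the values of $\chi$ near $\spt(A)$. If $\spt(A)$ is compact, $\int_A\omega$ means $\int_A\chi\omega$ with $\chi=1$ near $\spt(A)$.

In general, fix $\phi\in C_c^\infty(\R^n)$ equal to $1$ near $0$. Choose $\chi_R\in C_c^\infty(U)$ equal to $\phi(\cdot/R)$ near $\spt(A)$, and let $\int_A\omega$ mean $\lim_{R\to\infty}\int_A\chi_R\omega$. If $\omega$ agrees near $\spt(A)$ with a form $\tilde\omega$ of class $B^r$ on $\R^n$, this limit exists and equals $\int_A\tilde\omega$. Indeed, the forms $\phi(\cdot/R)\tilde\omega$, $R\ge1$, are bounded in $B^r$, and their integrals over any polyhedral chain eventually equal that of $\tilde\omega$.

The same cutoffs serve for $A$ and $\star A$, and $\star(\chi\omega)=\chi\,{\star\omega}$. So \eqref{main} for $\omega$ follows from \eqref{main} for the forms $\chi\omega$. This completes the proof of Theorem \ref{star}. \qed

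\subsection*{The norm of the star operator}
The isometry claim in \cite{hodge} requires that the star preserve the norm on forms used there. That norm measures $d\omega$ but not $d{\star\omega}$. We exploit this by choosing a closed form $\omega$ for which $d{\star\omega}$ is large.

\begin{proof}[Proof of Theorem \ref{norm}]
Define
$$\|A\|_{B^r}:=\sup\Big\{\int_A\omega:\ \omega\text{ real},\ \|\omega\|_{B^r}\le1\Big\}.$$
By \eqref{main}, $\star$ preserves this quantity. By Proposition \ref{ineq} it is at most $c_k|A|\nr$. The Hahn--Banach theorem gives a functional $X$ with $\|X\|\le1$ and $X(A)=|A|\nr$. Since $\|X\theta_k\|_{B^r}\le1$, equation \eqref{rep} shows that $|A|\nr\le\|A\|_{B^r}$. As $c_0=c_n=1$, this also settles the cases $k=0$ and $k=n$.

Let $0<k<n$ and $f(x):=-\cos|x|$. We claim that all iterated derivatives of $f$ along unit vectors are bounded by $1$. Bernstein's inequality \cite[Chapter 11]{boas} states that if $g$ is entire, $g(z)=O(e^{|z|})$, and $|g|\le1$ on $\R$, then $|g'|\le1$ on $\R$. The power series of $f$ extends it to $\mathbb C^n$ with $|f(z)|\le e^{|z|}$. By Cauchy's estimates, each derivative of $f$ is $O(e^{|z|})$. The claim follows by induction on the order, applying Bernstein's inequality along real lines.

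Consider the closed $(n-k)$-form
$$\omega:=df\wedge dx_{k+2}\wedge\dots\wedge dx_n .$$
This form and its iterated derivatives along unit vectors are wedge products of covectors of length at most $1$. Since $\Delta_W\omega$ is an average of translates of $\p_{w_1}\cdots\p_{w_j}\omega$, we get $\|\omega\|_{B^r}\le1$. Up to one overall sign,
$$\star\omega=\sum_{i=1}^{k+1}(-1)^{i-1}\,\p_if\;dx_1\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_{k+1}.$$
Let $Q=[0,\varepsilon]^{k+1}\times\{0\}$. The Hessian of $f$ at $0$ is the identity. The closed case of Proposition \ref{ineq}, equation \eqref{main}, and the classical Stokes theorem give
$$|{\star\p Q}|\nr\ge\Big|\int_{\star\p Q}\omega\Big|=\Big|\int_{\p Q}\star\omega\Big|=\Big|\int_Q\sum_{i=1}^{k+1}\p_i^2f\Big|=(k+1+o(1))\,M(Q)$$
as $\varepsilon\to0$. But $|\p Q|\nr\le M(Q)$ by \eqref{basic}. So the norm of $\star$ is at least $k+1$, and Theorem \ref{star} gives equality.
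\end{proof}

On finite sums of elements, $\|\cdot\|_{B^r}$ is the norm of \cite{pugh,operator}, by the dual formula in \cite[\S2.2]{pugh}. These sums are dense in $\N_k^r$ by the proof of (iii). Theorem \ref{norm} thus identifies $\N_k^r$ with the later space of differential chains of class $B^r$. For $r=1$, Harrison notes the equivalence of the natural norm with Whitney's sharp norm in \cite{lectures}.

\section{The theorems of Gauss and Green}

Let $r\ge0$ and $k\ge1$. By \eqref{basic} the boundary extends to a bounded operator $\p:\N_k^r\to\N_{k-1}^{r+1}$. If $\eta$ is a real $(k-1)$-form of class $B^{r+1}$ on $\R^n$, the classical identity $\int_{\p P}\eta=\int_Pd\eta$ passes to the limit:
\begin{equation}\label{stokes}
\int_{\p A}\eta=\int_Ad\eta\qquad(A\in\N_k^r).
\end{equation}
For $r=0$, the derivative $d\eta$ is taken almost everywhere within each cell, and the right side means the limit of the polyhedral integrals. We recover the two applications in \cite{hodge}.

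\begin{corollary}[Divergence theorem]
Let $A\in\N_k^r$ with $r\ge0$, and let $\omega$ be a real $(n-k+1)$-form of class $B^{r+1}$ on $\R^n$. Then
$$\int_{\star\p A}\omega=(-1)^{(k-1)(n-k+1)}\int_Ad{\star\omega}.$$
\end{corollary}

\begin{proof}
Apply \eqref{main} to $\p A\in\N_{k-1}^{r+1}$, and then \eqref{stokes} to $\eta=\star\omega$.
\end{proof}

\begin{corollary}[Curl theorem]
Let $A\in\N_k^r$ with $r\ge1$, and let $\omega$ be a real $(k-1)$-form of class $B^{r+1}$ on $\R^n$. Then
$$\int_{\star A}\star d\omega=\int_{\p A}\omega .$$
\end{corollary}

\begin{proof}
By \eqref{main} the left side is $s\int_A\star\star d\omega=\int_Ad\omega$. Now apply \eqref{stokes}.
\end{proof}

\end{document}
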